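\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Local equations for tensor network eigenstates in any dimension and beyond injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An injective matrix product state is an eigenvector of a sum of local terms exactly when a single term obeys a telescopic tensor identity. For projected entangled pair states (PEPS), the necessity of such an identity was known for tensors that are injective on one site, and for terms no larger than a plaquette. We prove it in every dimension, for terms of every finite range, and for every PEPS that becomes injective or $G$-injective after blocking. The identity involves only the box on which the term acts, however large the injectivity length is. It follows from the eigenvalue equation on one patch of one system, and it makes all topological sectors exactly degenerate eigenstates. We also obtain characterizing equations for semi-injective and string-net PEPS. Finally, we show that the characterization is robust. With no assumption on gaps or correlations, the energy variance per site is at least a size-independent constant times the squared residual of the local identity.
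\end{abstract}

\maketitle

\emph{Introduction.---}Exact eigenstates of interacting lattice models are rare. Those we know serve as benchmarks, as representatives of phases, and as many-body scars. Many are matrix product states (MPS) or their higher-dimensional counterparts, projected entangled pair states (PEPS)~\cite{review}. Such a state is specified by one small tensor, so one would like to replace the many-body eigenvalue equation by an equation for that tensor.

One direction of this replacement is classical. If each local term leaves behind a difference of two neighboring defects, then the defects cancel in the sum. This mechanism appears in the work of Baxter~\cite{Baxter}, in the solution of the exclusion process~\cite{DEHP}, and in recent constructions of scars~\cite{GE}.

The converse was proved for injective MPS by Garre Rubio, Moln\'ar, Schuch and Verstraete~\cite{GMSV}, and extended to block-injective MPS by Wang, Gotta and Moudgalya~\cite{WGM}. Beyond chains, Ref.~\cite{GMSV} treats one-body, nearest-neighbor and plaquette terms for tensors that are injective on a single site. That hypothesis requires a large physical dimension and excludes topological order. The same paper leaves open the cases of $G$-injective~\cite{SCP} and semi-injective~\cite{semi} PEPS, and asks for a robust two-dimensional version.

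Two related results concern operators rather than tensors. A local Hamiltonian with a product eigenstate, or with the image of one under a quantum cellular automaton, is a sum of local terms that each preserve the state~\cite{GMM}. For gapped ground states there is a similar decomposition into quasi-local terms~\cite{KS}. Neither gives a finite equation for a general PEPS, which need not be gapped.

Here we settle both open cases and give a robust version. Our main theorem covers all tensors that are injective or $G$-injective after blocking, in any dimension. Blocking is used in the proof, but it leaves no trace in the equation.

\emph{$G$-normal PEPS.---}We work on the hypercubic lattice in $n$ dimensions, with bond space $V=\C^D$ and physical space $\C^d$. Contracting copies of a tensor $A$ on a box $R$ gives a tensor $A_R$. We also read it as a map from the open virtual legs to the physical legs.

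Let $U$ be a representation of a finite group $G$ on $V$, and let $A$ be invariant under the simultaneous action of $G$ on all its virtual legs. We call $A$ \emph{$G$-normal} with length $L$ if two conditions hold for a cube $b$ of side $L$:
\begin{enumerate}
\item[(a)] $A_b$ is injective on the $G$-invariant boundary vectors;
\item[(b)] the matrices $U(g)^{\otimes L^{n-1}}$, $g\in G$, which act on one face, are linearly independent.
\end{enumerate}
For $n=1$ we take $G$ to be trivial. Trivial $G$ gives the normal tensors~\cite{normal}, which for $n=1$ are the injective MPS of Ref.~\cite{GMSV}. The case $L=1$ gives the $G$-injective tensors of Ref.~\cite{SCP}, such as those of the quantum double models~\cite{Kitaev} and their deformations.

Let $\Lambda$ be a torus with sides $N_1,\dots,N_n$. Assign group elements $\gamma$ to its bonds so that the holonomy around each plaquette is trivial; such a $\gamma$ is called flat. Inserting $U(\gamma)$ on the bonds gives a state $\ket{\psi_\gamma}$. These states span the topological sectors, and $\gamma=1$ is the usual periodic PEPS.

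\emph{Main theorem.---}For $\bk=(k_1,\dots,k_n)$, let $\T_\bk$ be the space of all tensors with the same legs as the PEPS on a box with sides $\bk$. If one side is zero, these are matrices on a layer of parallel bonds. If two sides are zero, they are numbers. For $X\in\T_{\bk-e_\mu}$, let $\ell_\mu X$ and $u_\mu X$ be the tensors in $\T_\bk$ obtained by attaching a layer of $A$ on the lower and on the upper side in direction $\mu$. We write
\begin{equation*}
\nabla_\mu=\ell_\mu-u_\mu .
\end{equation*}

\begin{theorem}\label{thm:main}
Let $A$ be $G$-normal with length $L$. Let $O$ act on a box $R$ with sides $k_\mu\ge1$, and let $\mathcal O_\Lambda=\sum_{x\in\Lambda}O_{[x]}$ be the sum of its translates on a torus with $N_\mu\ge 2k_\mu+5L$. A nonzero linear combination $\ket\psi$ of the states $\ket{\psi_\gamma}$ satisfies
\begin{equation}\label{eq:global}
\mathcal O_\Lambda\ket\psi=\epsilon|\Lambda|\,\ket\psi
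\end{equation}
if and only if there are tensors $X_\mu\in\T_{\bk-e_\mu}$ with
\begin{equation}\label{eq:local}
(O-\epsilon)A_R=\sum_{\mu=1}^n\nabla_\mu X_\mu .
\end{equation}
\end{theorem}

For $n=1$ the right-hand side is $AX-XA$, as in Ref.~\cite{GMSV}. For $\bk=(2,2)$, $L=1$ and trivial $G$ we recover the plaquette equation of that work.

Several remarks are in order. First, $O$ need not be Hermitian and no gap is assumed. Second, the shape of Eq.~\eqref{eq:local} depends on neither $L$ nor $G$. In particular, no part of the network that it involves has to be injective.

Third, one patch suffices for necessity. If a nonzero eigenstate is given by the PEPS inside a single box with sides $2k_\mu+5L$, and the operator has the stated form there, then Eq.~\eqref{eq:local} holds for some $\epsilon$. The rest of the system, including its boundary conditions, is arbitrary.

Fourth, the factor $2$ in the size bound is optimal. Take qutrits in the product state of $\ket0$, and let $O=\ket{12}\bra{00}-\ket{21}\bra{00}$ act on two sites at distance $k_1-1\ge1$ in the first direction. Its translates cancel for $N_1=2k_1-2$, but the state is not an eigenvector for larger $N_1$. We have not optimized the term $5L$; for chains the bound of Ref.~\cite{GMSV} is smaller.

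Fifth, the $X_\mu$ can be chosen $G$-invariant. They are unique up to multiples of the PEPS tensor and a lattice curl; see the Supplementary Material (SM).

\emph{Idea of the proof.---}The full proof is in the SM and has three steps. First, we apply a local parent Hamiltonian term to Eq.~\eqref{eq:global}. Only nearby translates of $O$ survive, and inverting a shell of blocks around them turns the result into a tensor identity.

Second, we construct commuting local idempotents that detect excitations above the PEPS. They split $OA_R$ according to its pattern of excitations. The identity from the first step says that each nonempty pattern cancels against its own translates. This gives Eq.~\eqref{eq:local} on some large box.

The third step shrinks that box back to $R$. On a chain one can peel off one tensor at a time. For $n\ge2$ the directions interfere, because inverting a block to shorten one side lengthens the others. We instead orient the network away from a center, as is done for isometric tensor networks~\cite{ZP}. It then becomes a circuit of injective maps, and undoing these maps gives commuting idempotents on a box of fixed size. The obstruction to shrinking is a Koszul homology group, and these idempotents show that it vanishes.

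\emph{Applications.---}The theorem carries the uses of the telescopic identity described in Ref.~\cite{GMSV} over to normal and topological PEPS.

\emph{(1) Exact topological degeneracy.} Equation~\eqref{eq:local} refers to neither $\Lambda$ nor $\gamma$. Suppose that one superposition of sectors is an eigenstate on one sufficiently large torus. Then every $\ket{\psi_\gamma}$, on every torus with $N_\mu\ge k_\mu+2$, is an eigenstate with eigenvalue $\epsilon|\Lambda|$. There is no finite-size splitting between sectors, even if the Hamiltonian is frustrated or the states are excited.

\emph{(2) All Hamiltonians with a given eigenstate.} For fixed $A$, Eq.~\eqref{eq:local} is linear in $(O,\epsilon,X_\mu)$. Its solutions list all translation-invariant operators of range $R$ that have the PEPS as an eigenstate. By Theorem~\ref{thm:general} below, each of them is a constant plus a sum of strictly local, possibly non-Hermitian terms that annihilate the state. In the terminology of Ref.~\cite{GMM}, none is of type III.

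\emph{(3) Continuous symmetries.} For one-body $O$, the $X_\mu$ are $D\times D$ matrices that commute with $U$. Exponentiating Eq.~\eqref{eq:local} shows that $e^{tO}A$ equals $e^{t\epsilon}A$ with $e^{\pm tX_\mu}$ applied to the two legs in each direction $\mu$. Thus a one-parameter on-site symmetry acts by a gauge transformation on single bonds.

\emph{(4) Steady states and conserved operators.} After vectorization, the theorem characterizes the $G$-normal projected entangled pair operators that are stationary under a local Lindbladian, or that commute with a local Hamiltonian.

\emph{Generalizations.---}The first two steps of the proof work for a wider class of tensors, which we call \emph{locally stabilized} (Definition~\ref{def:stab} in the SM). Besides $G$-normal tensors, it contains the semi-injective PEPS and the PEPS ground states of commuting-projector models with local topological order, such as string-nets~\cite{LW}. It is closed under invertible on-site deformations. We call a state on $\Lambda$ \emph{locally PEPS} if it lies in $\im A_B\otimes\mathcal H_{\Lambda\setminus B}$ for every box $B$ with sides smaller than those of $\Lambda$. All $\ket{\psi_\gamma}$ have this property.

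\emph{(5) Semi-injective and string-net PEPS.}
\begin{theorem}\label{thm:general}
For a locally stabilized tensor $A$ and a box $R$ there is a box $W\supset R$ with the following property. Let $O$ act on $R$, let the sides of $\Lambda$ exceed those of $W$, and let $\ket\psi\ne0$ be locally PEPS. Then Eq.~\eqref{eq:global} holds if and only if
\begin{equation}\label{eq:operator}
O-\epsilon=K+\sum_\mu\big(Q^\mu_{[e_\mu]}-Q^\mu\big),\qquad KA_W=0,
\end{equation}
with all operators supported in $W$.
\end{theorem}
Applying Eq.~\eqref{eq:operator} to $A_W$ gives Eq.~\eqref{eq:local} on $W$. For semi-injective PEPS, we show in the SM that the equation holds on $R$ itself when the parties of the plaquette states are used as virtual legs.

\emph{(6) Approximate eigenstates.} Define the residual
\begin{equation*}
\delta(O)=\min_{\epsilon,X}\Big\Vert (O-\epsilon)A_R-\sum_\mu\nabla_\mu X_\mu\Big\Vert
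\end{equation*}
in the Euclidean norm. This is a least-squares problem of fixed size. If $A$ is locally stabilized but not $G$-normal, we use $W$ in place of $R$. Let $H_{\rm par}$ be the parent Hamiltonian specified in the SM. Let $P_0$ be the orthogonal projector onto its kernel, and $\Delta$ its smallest nonzero eigenvalue.

\begin{theorem}\label{thm:robust}
For a locally stabilized $A$ and a box $R$ there are constants $c,c'>0$ such that
\begin{equation}\label{eq:robust}
c\,\delta(O)^2\le\frac{\Vert(1-P_0)\mathcal O_\Lambda\ket\psi\Vert^2}{|\Lambda|}\le\frac{c'}{\Delta}\,\delta(O)^2
\end{equation}
for all $O$ on $R$, all tori as in Theorem~\ref{thm:main} (for $G$-normal $A$) or Theorem~\ref{thm:general}, and all normalized locally PEPS states $\ket\psi$. In particular, for every $E$,
\begin{equation*}
\Vert(\mathcal O_\Lambda-E)\ket\psi\Vert^2\ge c\,|\Lambda|\,\delta(O)^2 .
\end{equation*}
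\end{theorem}
So the energy variance is either exactly zero or at least extensive. The lower bound needs no gap and no decay of correlations. If the parent Hamiltonian has a unique ground state and a uniform gap, the variance per site and $\delta^2$ agree up to constants. For MPS, the variance can be expressed through local tensors by other means~\cite{HHS}.

\emph{Conclusions and outlook.---}Telescopic cancellation is the only way in which a normal or $G$-injective PEPS can be an eigenstate of a translation-invariant local operator. The cancellation takes place within the box of a single term, and any failure of it is visible in the energy variance.

Two points remain open. For string-nets we have not shown that $W$ can be reduced to $R$. Also, the constants in Theorem~\ref{thm:robust} come from a compactness argument. Explicit values would turn the residual into a quantitative certificate for variational calculations.

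\clearpage
\onecolumngrid
\appendix
\begin{center}
{\Large\bfseries SUPPLEMENTARY MATERIAL}
\end{center}

\section{Proof of the main theorem}

We take the sites to be the unit cubes of $\Z^n$, and the bonds to be their $(n-1)$-dimensional faces. Each bond has two halves, one for each adjacent site, carrying $V$ and $V^*$. To contract a bond is to prepare $\id\in V\otimes V^*$ on it. The tensor $A$ maps the $2n$ half-bonds of a site to its physical space.

A box is a closed set $R=\prod_\mu[a_\mu,b_\mu]$ with integers $a_\mu\le b_\mu$. Let $\T_R$ be the tensor product of the physical spaces of the sites in $R$ and of those half-bonds whose bond lies in $R$ but whose site does not. Thus $\T_\bk=\T_{[0,\bk]}$. For $R\subset R'$, the growth map $\iota:\T_R\to\T_{R'}$ prepares $\id$ on the new bonds and applies $A$ on the new sites. These maps compose, and $A_R$ is grown from the number $1$.

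Let $\T_\infty$ be the direct limit of these spaces: two tensors are identified if they agree after growing them to some common box. All $A_R$ give the same element $A_\infty$. Local operators and translations $\tau_x$ act on $\T_\infty$. We write $\tau_\mu=\tau_{e_\mu}$ and
\begin{equation*}
t\sim t'\quad\text{if}\quad t-t'\in\sum_\mu(\tau_\mu-1)\T_\infty .
\end{equation*}
On $\T_{\bk-e_\mu}$ we have $u_\mu=\iota$ and $\ell_\mu=\iota\tau_\mu$. Hence Eq.~\eqref{eq:local} implies $OA_\infty\sim\epsilon A_\infty$. Treating local objects as a module over the translation group is an idea familiar from stabilizer codes~\cite{Haah}.

\subsection{Commuting idempotents}

\begin{definition}\label{def:stab}
A tensor $A$ with $A_\infty\ne0$ is \emph{locally stabilized} if there are commuting idempotents $\pi_j$ with the following properties. They are the translates of finitely many local operators by a finite-index subgroup $\Gamma\subset\Z^n$, and they need not be Hermitian.
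\begin{enumerate}
\item[(S1)] There is a box $Y$ such that each $\pi_j$ acts within a translate $Y_j$ of $Y$, and $\pi_jA_{Y_j}=A_{Y_j}$.
\item[(S2)] With $\Pi=\prod_j\pi_j$, we have $\Pi QA_\infty\in\C A_\infty$ for every local operator $Q$.
\item[(S3)] Every box $B$ lies in a box $B'$ such that any operator $K$ on $B$ that annihilates one nonzero vector of $\im A_{B'}$ satisfies $KA_{B'}=0$.
\end{enumerate}
\end{definition}

By (S1), each element of $\T_\infty$ is fixed by all but finitely many $\pi_j$. So infinite products of the $\pi_j$ are well defined, and
\begin{equation}\label{eq:syndrome}
\T_\infty=\bigoplus_{S\ \text{finite}}\Pi_S\T_\infty,\qquad
\Pi_S=\prod_{j\in S}(1-\pi_j)\prod_{j\notin S}\pi_j .
\end{equation}
The group $\Gamma$ permutes the nonempty sets $S$ freely.

The next lemma rests on the relation between $G$-injective PEPS and quantum double models~\cite{SCP,Kitaev}.

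\begin{lemma}\label{lem:stab}
A $G$-normal tensor is locally stabilized. One can take $Y$ to be a cube of side $2L$, and each side of $B'$ to exceed that of $B$ by at most $3L-1$. Moreover, $\Pi\T_\infty=\C A_\infty$.
\end{lemma}

\begin{proof}
Tile the lattice by cubes $b$ of side $L$, called blocks. We call a face shared by two blocks a link. Let $P_b$ be the average over $G$ on the half-bonds at the boundary of $b$. By condition (a), there is a map $A_b^+$ into the invariant vectors with $A_b^+A_b=P_b$. We use the same map for all blocks. For a set $Z$ of blocks, write $\mathsf A_Z=\bigotimes_{b\in Z}A_b$, without contracting the links, and define $\mathsf A_Z^+$ likewise.

On each link, the vectors $\ket g=U(g)^{\otimes L^{n-1}}$ are linearly independent by condition (b). Their span is invariant under left and right multiplication by $G$. Choose an invariant complement, and let $\bra g$ be the dual functionals that vanish on it. For an assignment $\gamma$ of group elements to links, let $\ket\gamma$ be the product vector. A gauge transformation $(g_b)$ acts with $g_b$ on the half-bonds of $b$. It maps $\gamma_{bb'}$ to $g_b\gamma_{bb'}g_{b'}^{-1}$, and it is absorbed by $\mathsf A$. For a box $Z$ of blocks, $\mathsf A_Z^+A_Z$ is the gauge average of $\ket1$, which is nonzero. Hence $A_\infty\neq0$.

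For each cube $j$ of $2^n$ blocks, define
\begin{equation*}
p_j=\sum_{\gamma\ \text{flat}}\ket\gamma\bra\gamma,\qquad \pi_j=\mathsf A_j\,p_j\,\mathsf A_j^+ ,
\end{equation*}
where $\gamma$ lives on the links inside $j$. The $p_j$ are idempotents that commute with each other and with all $P_b$. Therefore
\begin{equation*}
\pi_j\pi_{j'}=\mathsf A_{j\cup j'}\,p_jp_{j'}\,\mathsf A^+_{j\cup j'},\qquad \pi_j\mathsf A_j=\mathsf A_jp_j .
\end{equation*}
So the $\pi_j$ are commuting idempotents. Since $\gamma=1$ is flat, (S1) holds with $\Gamma=L\Z^n$.

Now let $t\in\T_Z$ for a box $Z$ of blocks. We have $\pi_jA_bA_b^+=\pi_j$ for $b\in j$, so $\Pi t=\Pi\mathsf A_Z\mathsf A_Z^+t$. The vector $\mathsf A_Z^+t$ lives on the links that touch $Z$; extend it by $\ket1$ on all other links. Moving $\Pi$ through $\mathsf A$ replaces it by $\prod_jp_j$. Thus $\Pi t$ is a combination of networks $\mathsf A\ket\gamma$, with $\gamma$ flat and trivial on the links that do not touch $Z$.

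Such a $\gamma$ is a gauge transform of the trivial assignment. For $n\ge2$ the complement of $Z$ is connected, so the gauge transformation is constant there and can be normalized to $1$. For $n=1$ the group is trivial. In both cases $\mathsf A\ket\gamma=A_\infty$. This proves $\Pi\T_\infty=\C A_\infty$, and hence (S2).

For (S3), shift the tiling so that it is aligned with a corner of $B$. Let $Z$ be the smallest box of blocks containing $B$, and let $B'$ be $Z$ together with a surrounding shell of blocks. This gives the stated size. Take $\chi=A_{B'}\beta\neq0$, where $\beta$ is a boundary vector.

Let $\Theta$ be the map that applies $A_b^+$ to every shell block, followed by $\bra1$ on every link between two shell blocks. The inverses produce an average over one group element per shell block. The functionals force neighboring elements to agree. The shell is connected for $n\ge2$, so only one group element remains. Since $A_Z$ is invariant,
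\begin{equation*}
\Theta\chi=\kappa\sum_{g\in G}(gA_Z)\otimes g\beta=\kappa\,A_Z\otimes\sum_{g\in G}g\beta,\qquad\kappa>0 .
\end{equation*}
The same formula holds for $n=1$. The last sum is nonzero because $A_{B'}$ is invariant and $\chi\ne0$. An operator $K$ on $B$ commutes with $\Theta$. So $K\chi=0$ implies $KA_Z=0$, and hence $KA_{B'}=0$.
\end{proof}

\subsection{The equation on a large box}

Let $A$ be locally stabilized, and let $h$ be the orthogonal projector onto $(\im A_Y)^\perp$. The parent Hamiltonian of Theorem~\ref{thm:robust} is $H_{\rm par}=\sum_yh_{[y]}$. Write $x\approx Y$ if $R+x$ and $Y$ share a site, and set
\begin{equation}\label{eq:C}
C=h\sum_{x\approx Y}O_{[x]} .
\end{equation}
This operator acts on the box $\hat Y$ obtained by enlarging $Y$ by $k_\mu-1$ on both sides in each direction $\mu$. From now on, $B$ denotes the box that (S3) assigns to $\hat Y$. For $G$-normal tensors its sides are at most $2k_\mu+5L-3$.

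\begin{lemma}\label{lem:large}
(i) Let $0\ne\ket\psi\in\im A_B\otimes\mathcal H_{\rm rest}$ be an eigenvector of $\sum_{x\approx Y}O_{[x]}+\mathcal O'$, where $\mathcal O'$ is any operator that acts trivially on $Y$. Then $CA_B=0$.

(ii) $CA_B=0$ if and only if $OA_\infty\sim\epsilon A_\infty$ for some $\epsilon$. In that case there are local operators $Q^\mu$ with
\begin{equation*}
(O-\epsilon)A_\infty=\sum_\mu(\tau_\mu-1)Q^\mu A_\infty .
\end{equation*}
\end{lemma}

\begin{proof}
(i) We have $h\ket\psi=0$ and $[h,\mathcal O']=0$. Applying $h$ to the eigenvalue equation therefore gives $C\ket\psi=0$. Expand $\ket\psi$ in a basis of $\mathcal H_{\rm rest}$ and apply (S3) to a nonzero component.

(ii) Put $T=OA_\infty$. For any $t\in\T_\infty$, we have $h\tau_xt=0$ for all but finitely many $x$. In particular,
\begin{equation}\label{eq:CT}
CA_\infty=\sum_{x\in\Z^n}h\,\tau_xT .
\end{equation}
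If $T\sim\epsilon A_\infty$, this sum telescopes to zero. Then $C$ annihilates the PEPS on some box containing $B$. Since $A_\infty\neq0$, (S3) gives $CA_B=0$.

Conversely, suppose that $CA_B=0$. If $Y_j=Y+y$, then (S1) gives $(1-\pi_j)h_{[y]}=1-\pi_j$. The translates of Eq.~\eqref{eq:CT} thus yield
\begin{equation}\label{eq:cancel}
\sum_{x\in\Z^n}\Pi_S\,\tau_xT=0\qquad\text{for every }S\ne\emptyset .
\end{equation}
Let $x_1,\dots,x_m$ represent $\Z^n/\Gamma$, and put $T'=\sum_i\tau_{x_i}T$. Let $S$ run over representatives of the $\Gamma$-orbits of nonempty sets. Using Eq.~\eqref{eq:syndrome} and $\tau_y\Pi_{S-y}=\Pi_S\tau_y$ for $y\in\Gamma$, we find
\begin{equation*}
mT\sim T'=\Pi T'+\sum_S\sum_{y\in\Gamma}\Pi_{S-y}T'
\sim\Pi T'+\sum_S\sum_{y\in\Gamma}\Pi_S\tau_yT'=\Pi T' .
\end{equation*}
All sums are finite, and the last equality is Eq.~\eqref{eq:cancel}. By (S2), $\Pi T'$ is a multiple of $A_\infty$. Every term in this computation is a local operator applied to $A_\infty$, which gives the $Q^\mu$.
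\end{proof}

\subsection{Shrinking the box}

We first prove a general fact about circuits. Consider an acyclic circuit of linear maps, called gates. Each wire is produced by one gate and consumed by at most one, and each gate has finitely many ancestors. A finite set $\Omega$ of gates is \emph{closed} if it contains the ancestors of its members. Let $\T_\Omega$ be the tensor product of the wires that are produced but not consumed in $\Omega$. For closed sets $\Omega\subset\Omega'$, let $\iota:\T_\Omega\to\T_{\Omega'}$ apply the gates of $\Omega'\setminus\Omega$.

\begin{lemma}\label{lem:circuit}
Suppose that all gates are injective, and fix a left inverse for each. Then there are subspaces $\T^0_\Omega\subset\T_\Omega$, determined by the gates of $\Omega$ and their inverses, such that for every closed $\Omega'$
\begin{equation*}
\T_{\Omega'}=\bigoplus_{\Omega\subset\Omega'\ \mathrm{closed}}\iota\,\T^0_\Omega .
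\end{equation*}
\end{lemma}

\begin{proof}
Let $r:\T_{\Omega'}\to\T_\Omega$ undo the gates of $\Omega'\setminus\Omega$ in reverse order, and put $e_\Omega=\iota r$. For closed $\Omega_1,\Omega_2\subset\Omega'$, the gates of $\Omega_1\setminus\Omega_2$ and those of $\Omega_2\setminus\Omega_1$ act on disjoint wires. Applying the former thus commutes with undoing the latter. This gives $e_{\Omega_1}e_{\Omega_2}=e_{\Omega_1\cap\Omega_2}$.

Hence the $e_\Omega$ are commuting idempotents. On each joint eigenspace, the sets with eigenvalue $1$ are exactly those that contain a smallest one, $\Omega$. That eigenspace is $\iota\T^0_\Omega$, where $\T^0_\Omega$ is the common kernel of the maps $r$ from $\Omega$ to its proper closed subsets.
\end{proof}

The gates will be cells of the following kind. For a nonempty $J\subset\{1,\dots,n\}$, a \emph{$J$-cell} is a box with side $1$ in the directions of $J$ and side $L$ in the others. For each $\mu\in J$, we declare one of its two faces normal to $\mu$ to be outer.

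\begin{lemma}\label{lem:cell}
Let $A$ be $G$-normal. The tensor of a $J$-cell is injective as a map from its non-outer virtual legs to its physical and outer legs.
\end{lemma}

\begin{proof}
First consider a block $b$ with a face $F$, and a vector $\beta$ on the other faces. Suppose that $A_b(\beta\otimes f)=0$ for all vectors $f$ on $F$. By (a), $\sum_gg\beta\otimes gf=0$ for all $f$. By (b), this forces $\beta=0$.

Now place the cell in the corner of a block, so that all its non-outer legs are boundary legs of the block. Let $F$ be the face of the block on the outer side of some $\mu\in J$. None of the non-outer legs of the cell lies on $F$. Let $\beta$ be in the kernel of the cell map, and let $\beta'\ne0$ be any vector on the remaining boundary legs outside $F$. Then $A_b(\beta\otimes\beta'\otimes f)=0$ for all $f$, so $\beta=0$.
\end{proof}

We recall the Koszul complex of a finite family of commuting operators on a vector space. In homological degree $i$ it has one copy of the space for each $i$-element subset of the family. The differential removes one element from the subset and applies it, with alternating signs. We use three standard facts~\cite{Eisenbud}.
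\begin{enumerate}
\item[(K1)] Each member of the family acts as zero on the homology. An invertible linear change of the family does not change the homology.
\item[(K2)] If $H'$ is the homology after a further operator $y$ is added to the family, then $H'_{i+1}\to H_i\xrightarrow{\pm y}H_i$ is exact.
\item[(K3)] On a projective $\C[\Z^m]$-module, the family $(\tau_\nu-1)_{\nu=1}^m$ has no homology in degrees $i\ge1$.
\end{enumerate}
A $\C[\Z^m]$-module that is free over a finite-index subgroup is projective. To see this, split a surjection from a free module over the subgroup, and average the splitting over the cosets.

The operators $\ell_\mu,u_\mu$ commute on $\bigoplus_\bk\T_\bk$ and raise $\bk$ by $e_\mu$. Let $H_i(\bk)$ be the part of degree $\bk$ of the Koszul homology of $(\nabla_1,\dots,\nabla_n)$. For example, $H_0(\bk)=\T_\bk/\sum_\mu\nabla_\mu\T_{\bk-e_\mu}$. Let $H_i(\infty)$ be the Koszul homology of $(\tau_\mu-1)_\mu$ on $\T_\infty$.

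\begin{proposition}\label{prop:shrink}
Let $A$ be $G$-normal and let all $k_\mu\ge1$. Then $H_i(\bk)\to H_i(\infty)$ is injective for every $i\ge0$. In particular, every $t\in\T_\bk$ with $t\sim0$ has the form $\sum_\mu\nabla_\mu X_\mu$ with $X_\mu\in\T_{\bk-e_\mu}$.
\end{proposition}

\begin{proof}
For $J\subset\{1,\dots,n\}$, let $H_i^J(\bk)$ be the homology in degree $\bk$ of the family
\begin{equation*}
\{\ell_\mu,u_\mu:\mu\in J\}\cup\{\nabla_\nu:\nu\notin J\}.
\end{equation*}
Call $\bk$ admissible for $J$ if $k_\mu\ge2$ for $\mu\in J$ and $k_\nu\ge1$ otherwise. We claim that
\begin{equation}\label{eq:claim}
H_i^J(\bk)=0\qquad\text{for }J\ne\emptyset,\quad i\ge1,\quad\bk\text{ admissible for }J.
\end{equation}
We argue by descending induction on $|J|$. Fix $J$, possibly empty, and assume the claim for all strictly larger sets. Let $\bk$ be admissible for $J$.

\emph{Step 1: the homology embeds in that of an infinite slab.} Let $\nu\notin J$. The pair $(\nabla_\nu,u_\nu)$ is an invertible linear change of $(\ell_\nu,u_\nu)$. By (K1) and (K2), the sequence
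\begin{equation*}
H_{i+1}^{J\cup\{\nu\}}(\bk+e_\nu)\longrightarrow H_i^J(\bk)\xrightarrow{\ \pm u_\nu\ }H_i^J(\bk+e_\nu)
\end{equation*}
is exact. The first term vanishes by induction, since $k_\nu+1\ge2$. So $u_\nu$ is injective on $H_i^J(\bk)$ for all $i\ge0$. By (K1), $\ell_\nu$ induces the same map.

We now place the complex on the box $[0,\bk]$. A subset of the family labels the space $\T$ of a smaller box. The element $\ell_\mu$ moves the lower wall in direction $\mu$ inward by one unit. The elements $u_\mu$ and $\nabla_\nu$ move the corresponding upper walls. In the differential, $\ell_\mu$ and $u_\mu$ become growth maps, and $\nabla_\nu$ becomes $\tau_\nu-1$.

Enlarging the box in a direction $\nu\notin J$ acts on the complex as $\ell_\nu$ or $u_\nu$, and is therefore injective on homology. Homology commutes with direct limits. Hence $H_i^J(\bk)$ embeds in the homology of the limit complex on the slab
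\begin{equation*}
\Sigma=\{x\in\mathbb R^n:0\le x_\mu\le k_\mu\ \text{for all }\mu\in J\}.
\end{equation*}
The limit complex is the Koszul complex of $(\tau_\nu-1)_{\nu\notin J}$ acting on a complex $\mathcal C$. Here $\mathcal C$ has one summand $\T_{\Sigma(\mathcal F)}$ for each subset $\mathcal F$ of the $2|J|$ walls of $\Sigma$. The slab $\Sigma(\mathcal F)$ is $\Sigma$ with the walls in $\mathcal F$ moved inward, and $\T_{\Sigma(\mathcal F)}$ is the direct limit over its boxes.

For $J=\emptyset$, this embedding is the assertion of the proposition. It remains to prove Eq.~\eqref{eq:claim} for $J\neq\emptyset$.

\emph{Step 2: the slab is a circuit.} Call $x_\mu=1$, for $\mu\in J$, the center planes. Since $k_\mu\ge2$, each $\Sigma(\mathcal F)$ contains the value $x_\mu=1$ in its range. Tile $\Sigma$ by $J$-cells, periodically under $\Gamma_J=L\Z^{J^c}$. The outer faces of a cell are those facing away from the center planes. We define two kinds of gates.
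\begin{itemize}
\item A bond on the boundary of a cell is a gate if it lies in a center plane or is normal to a direction outside $J$. This gate has no input and prepares $\id$.
\item Each cell is a gate. It prepares $\id$ on its interior and outer bonds and applies $A$ on its sites. It consumes the half-bonds on its non-outer faces, and it produces its physical legs and the far halves of its outer bonds.
\end{itemize}
Every bond belongs to exactly one gate, and all gates are injective by Lemma~\ref{lem:cell}. The inputs of a cell come from bond gates or from cells closer to the center planes. So the circuit is acyclic, and each gate has finitely many ancestors.

Take a box in $\Sigma$ that meets all center planes and is aligned with the cells. The gates contained in it form a closed set. They prepare exactly the bonds of the box and apply exactly its tensors. Thus the spaces $\T$ and the maps $\iota$ of the circuit agree with those of the PEPS. Such boxes exhaust each $\Sigma(\mathcal F)$. Choosing the left inverses periodically, Lemma~\ref{lem:circuit} gives a $\Gamma_J$-covariant decomposition
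\begin{equation*}
\T_{\Sigma(\mathcal F)}=\bigoplus_{\Omega\subset\Sigma(\mathcal F)}\T^0_\Omega ,
\end{equation*}
where $\Omega$ runs over finite closed sets of gates.

\emph{Step 3: the slab complex has no higher homology.} Let $\mathcal F_\Omega$ be the set of walls that can be moved inward without cutting $\Omega$. Then $\Omega\subset\Sigma(\mathcal F)$ if and only if $\mathcal F\subset\mathcal F_\Omega$. So $\mathcal C$ is a direct sum over $\Omega$. The summand of $\Omega$ is the Koszul complex of $|\mathcal F_\Omega|$ identity operators on $\T^0_\Omega$, which is exact unless $\mathcal F_\Omega=\emptyset$. The homology of $\mathcal C$ is therefore concentrated in degree zero, where it equals
\begin{equation*}
\mathcal N\cong\bigoplus_{\Omega:\ \mathcal F_\Omega=\emptyset}\T^0_\Omega .
\end{equation*}
Since $J\ne\emptyset$, the sets $\Omega$ in this sum are nonempty. They are also finite, so $\Gamma_J$ permutes them freely. Hence $\mathcal N$ is free over $\C[\Gamma_J]$ and projective over $\C[\Z^{J^c}]$.

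The homology of the limit complex is the Koszul homology of $(\tau_\nu-1)_{\nu\notin J}$ on $\mathcal N$. By (K3), it vanishes for $i\ge1$. Together with Step~1, this proves Eq.~\eqref{eq:claim}. If $J$ contains all directions, Step~1 is vacuous and Steps~2 and 3 start the induction.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that Eq.~\eqref{eq:local} holds, and consider any torus with $N_\mu\ge k_\mu+2$. The group $G$ acts on the open legs of each $\T_R$. This action commutes with $\iota$ and fixes $(O-\epsilon)A_R$. By averaging, we may take the $X_\mu$ to be invariant.

Let $\gamma$ be flat, and let $t\in\T_{R'}$ be invariant, with $R'$ contained in a translate of $R$. Enlarge $R'$ by one layer of sites, and choose a gauge in which $\gamma$ is trivial on the bonds between the sites of the enlarged box. Let $\ket{\psi_\gamma(t)}$ be the network with $t$ in place of $A_{R'}$. Two such gauges differ by a constant on the enlarged box, and $t$ is invariant. So this vector is well defined.

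We have $\ket{\psi_\gamma(\iota t)}=\ket{\psi_\gamma(t)}$ and $\ket{\psi_\gamma(OA_R)}=O\ket{\psi_\gamma}$. Insert Eq.~\eqref{eq:local} at every position of the torus and sum. The right-hand sides cancel, which leaves $\mathcal O_\Lambda\ket{\psi_\gamma}=\epsilon|\Lambda|\ket{\psi_\gamma}$.

Now suppose that Eq.~\eqref{eq:global} holds. The box $B$ fits in the torus, and every flat $\gamma$ can be gauged away inside it. Hence $\ket\psi\in\im A_B\otimes\mathcal H_{\Lambda\setminus B}$. Lemmas~\ref{lem:stab} and~\ref{lem:large} give $(O-\epsilon')A_\infty\sim0$ for some $\epsilon'$. Proposition~\ref{prop:shrink} turns this into Eq.~\eqref{eq:local} with $\epsilon'$ in place of $\epsilon$. The first part of the proof then shows that $\epsilon'=\epsilon$.
\end{proof}

The torus entered the necessity argument only through the hypothesis of Lemma~\ref{lem:large}(i). This proves the third remark after Theorem~\ref{thm:main}.

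\subsection{Redundancy of the tensors \texorpdfstring{$X_\mu$}{X}}

\begin{theorem}
Let $A$ be $G$-normal, and let $(X_\mu)$ solve Eq.~\eqref{eq:local}. The other solutions for the same $O$ and $\epsilon$ are exactly
\begin{equation*}
X_\mu+\lambda_\mu A_{[0,\bk-e_\mu]}+\sum_{\nu\ne\mu}\nabla_\nu\Xi_{\mu\nu},
\qquad\lambda_\mu\in\C,\quad\Xi_{\mu\nu}=-\Xi_{\nu\mu}\in\T_{\bk-e_\mu-e_\nu}.
\end{equation*}
\end{theorem}

\begin{proof}
The differences of solutions are the Koszul cycles in homological degree one, and the terms with $\Xi$ are the boundaries. By Eq.~\eqref{eq:syndrome} and Lemma~\ref{lem:stab}, $\T_\infty/\C A_\infty$ is free over $\C[\Gamma]$. It is therefore projective over $\C[\Z^n]$, and $\C A_\infty$ is a direct summand of $\T_\infty$. By (K3), $H_1(\infty)$ is spanned by the cycles $(\lambda_\mu A_\infty)_\mu$. These come from cycles in degree $\bk$, and $H_1(\bk)\to H_1(\infty)$ is injective by Proposition~\ref{prop:shrink}.
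\end{proof}

\section{Generalization (5). Semi-injective and string-net PEPS}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The operators $O$ on $R$ with $CA_B=0$ form a finite-dimensional space. For each element of a basis, Lemma~\ref{lem:large}(ii) provides $\epsilon$ and $Q^\mu$ such that
\begin{equation*}
K=O-\epsilon-\sum_\mu\big(Q^\mu_{[e_\mu]}-Q^\mu\big)
\end{equation*}
annihilates $A_\infty$. Choose a box $W$ that contains $R$, $B$ and the supports of all these operators, and on which $KA_W=0$ for every basis element. By linearity, Eq.~\eqref{eq:operator} then holds on $W$, for some $\epsilon$, whenever $CA_B=0$.

Summing Eq.~\eqref{eq:operator} over the torus gives $\mathcal O_\Lambda=\epsilon|\Lambda|+\sum_xK_{[x]}$. Each $K_{[x]}$ annihilates every locally PEPS state, which proves sufficiency. Conversely, Eq.~\eqref{eq:global} gives $CA_B=0$ by Lemma~\ref{lem:large}(i), and hence Eq.~\eqref{eq:operator} for some $\epsilon$. Sufficiency then identifies $\epsilon|\Lambda|$ with the eigenvalue.
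\end{proof}

We now check Definition~\ref{def:stab} for the classes named in the main text. If $A$ is locally stabilized and $M$ is invertible on $\C^d$, then so is $MA$: one conjugates each $\pi_j$ by the product of the maps $M$ on its support.

\subsection{Semi-injective PEPS}

A semi-injective PEPS~\cite{semi} is built from a normalized four-party state $\ket\phi$ on each plaquette of the square lattice. An invertible map $M$ then acts on the four parties that meet at each site. Writing $\ket\phi$ as a ring of four MPS tensors gives a PEPS tensor $A$. The class includes the CZX state and, after blocking, the square-lattice AKLT state~\cite{semi}.

By the preceding remark we may set $M=\id$. Let $\pi_j=\ket\phi\bra\phi$ on plaquette $j$. These projectors commute and satisfy (S1) with a $2\times2$ box $Y$. Given any box, enlarge it by one layer. The tensor on the enlarged box is the product of the states $\ket\phi$ that touch the original box and of a tensor on the remaining legs. Operators on the original box act on the first factor only. This gives (S2) and (S3).

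The equation can be placed on $R$ itself. In our convention the plaquettes are the lattice points. Let $\T'_R$ carry the physical legs of $R$, together with the parties outside $R$ of all states $\ket\phi$ located in the closed box $R$. Growth adds new copies of $\ket\phi$ and applies $M$. This defines $A'_R$, $A'_\infty$ and $\nabla_\mu$ as before. We claim that, on the tori of Theorem~\ref{thm:general}, Eq.~\eqref{eq:global} for the semi-injective state is equivalent to
\begin{equation*}
(O-\epsilon)A'_R=\sum_\mu\nabla_\mu X_\mu,\qquad X_\mu\in\T'_{\bk-e_\mu}.
\end{equation*}

Sufficiency follows by summing over the torus. For necessity, the factorization above turns $KA_W=0$ into $KA'_W=0$. Equation~\eqref{eq:operator} therefore gives $(O-\epsilon)A'_\infty\sim0$.

The states $\ket\phi$ and the maps $M$ form a translation-invariant circuit of injective gates. Decompose $(O-\epsilon)A'_R$ by Lemma~\ref{lem:circuit} into components $t_\Omega$ with $\Omega\subset R$. The relation $\sim0$ says that $t_\emptyset=0$. It also says that the components belonging to translates of one set $\Omega$ sum to zero when they are moved to a common position. The positions of $\Omega$ inside $R$ are connected by unit steps inside $R$. A step in direction $\mu$ changes a component by an element of $\nabla_\mu\T'_{\bk-e_\mu}$. This proves the claim.

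\subsection{Commuting-projector models}

Consider a translation-invariant family of commuting local orthogonal projectors $\pi_j$. Let $p_Z$ be the product of those supported in a box $Z$. Local topological order is the condition that every box lies in a larger box $Z$ such that
\begin{equation*}
p_ZQp_Z=\omega(Q)\,p_Z,\qquad\omega(Q)\in\C,
\end{equation*}
for all operators $Q$ on the smaller box. The Levin--Wen model of any unitary fusion category satisfies it; this is axiom (LTO1) in Theorem~A of Ref.~\cite{JNPW}.

Let $A$ be a tensor with $A_\infty\neq0$ that satisfies (S1) for these projectors. The standard string-net tensors~\cite{SN} do so, because each plaquette enclosed by the network carries the weighted sum over loops that defines its projector. Choose $B'$ so large that $p_ZA_{B'}=A_{B'}$. Then
\begin{equation*}
\Pi QA_\infty=\Pi\,p_ZQp_ZA_\infty=\omega(Q)A_\infty ,
\end{equation*}
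which is (S2). For $\chi\in\im A_{B'}$ we have $\Vert K\chi\Vert^2=\omega(K^\dagger K)\Vert\chi\Vert^2$. So $K$ annihilates either no nonzero vector of $\im A_{B'}$ or all of them, which is (S3).

\section{Generalization (6). Approximate eigenstates}

The proof compares two spectral moments of $H_{\rm par}$, in the spirit of the single-mode approximation~\cite{Feynman}.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
The operator $C$ of Eq.~\eqref{eq:C} depends linearly on $O$. So $\Vert CA_B\Vert$ and $\delta(O)$ are two seminorms on the finite-dimensional space of operators on $R$.

They have the same kernel. If $\delta(O)=0$, then $OA_\infty\sim\epsilon A_\infty$, and $CA_B=0$ by Lemma~\ref{lem:large}(ii). If $CA_B=0$, then $\delta(O)=0$ by Lemma~\ref{lem:large}(ii) and Proposition~\ref{prop:shrink} in the $G$-normal case, and by the choice of $W$ in general. Hence the two seminorms agree up to constants.

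For $K$ on $\hat Y$ and $\chi\in\im A_B$, the vector $K\chi$ depends bilinearly on $KA_B$ and $\chi$. By (S3), it vanishes only if one of these two does. By compactness of the unit spheres, $\Vert K\chi\Vert$ agrees with $\Vert KA_B\Vert\,\Vert\chi\Vert$ up to positive constants. Expand a normalized locally PEPS state in an orthonormal basis outside $B+y$. We obtain constants $c_1,c_2>0$, depending only on $A$ and $R$, with
\begin{equation}\label{eq:uniform}
c_1\,\delta(O)^2\le\Vert C_{[y]}\ket\psi\Vert^2\le c_2\,\delta(O)^2\qquad\text{for all }y\in\Lambda .
\end{equation}

Put $\ket\xi=(1-P_0)\mathcal O_\Lambda\ket\psi$. Since $h_{[y]}P_0=0$ and $h_{[y]}\ket\psi=0$, we have $h_{[y]}\ket\xi=C_{[y]}\ket\psi$. Therefore
\begin{equation*}
m:=\bra\xi H_{\rm par}\ket\xi=\sum_y\Vert C_{[y]}\ket\psi\Vert^2 .
\end{equation*}
The vector $\ket\xi$ is orthogonal to the kernel of $H_{\rm par}$, so $\Delta\Vert\xi\Vert^2\le m$. With Eq.~\eqref{eq:uniform}, this is the upper bound in Eq.~\eqref{eq:robust}, with $c'=c_2$.

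For the lower bound, suppose that $\hat Y+y$ and $\hat Y+y'$ share no site. Then
\begin{equation*}
h_{[y]}C_{[y]}\ket\psi=C_{[y]}\ket\psi,\qquad h_{[y]}C_{[y']}\ket\psi=C_{[y']}h_{[y]}\ket\psi=0 .
\end{equation*}
So $C_{[y]}\ket\psi$ and $C_{[y']}\ket\psi$ are exactly orthogonal, whatever the correlations in $\ket\psi$. Each translate of $\hat Y$ overlaps at most $z=2^n|\hat Y|$ translates, including itself. Hence
\begin{equation*}
\Vert H_{\rm par}\ket\xi\Vert^2=\Big\Vert\sum_yC_{[y]}\ket\psi\Big\Vert^2\le z\,m .
\end{equation*}
The Cauchy--Schwarz inequality gives $m\le\Vert\xi\Vert\sqrt{zm}$, and so
\begin{equation*}
\Vert\xi\Vert^2\ge\frac mz\ge\frac{c_1}{z}\,|\Lambda|\,\delta(O)^2 .
\end{equation*}
Finally, $\ket\xi=(1-P_0)(\mathcal O_\Lambda-E)\ket\psi$ for every $E$. Thus $\Vert(\mathcal O_\Lambda-E)\ket\psi\Vert\ge\Vert\xi\Vert$, which proves the last assertion.
\end{proof}

\end{document}
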